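# Equivariant fillings of the sphere and Radó's theorem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1. Equivariant fillings

Kloeckner [7] classified the complex surfaces bounded by the standard 3-sphere that inherit a noncompact group of its symmetries. This note gives a short proof of his theorem. We start with the terminology.

**Definition (equivariant filling).** Let $M$ be a compact connected CR manifold and $F$ a group of CR automorphisms of $M$. A *filling* of $M$ is a compact connected complex manifold with boundary $R$, with a CR isomorphism $d:M\to\partial R$. It is *$F$-equivariant* if the action of $F$, carried to $\partial R$ by $d$, extends to an action on $R$ by biholomorphisms.

By the Webster–Schoen theorem [11], a compact strictly pseudoconvex $M$ with noncompact automorphism group is a standard sphere. We work in real dimension 3. Put
$$Q(z)=-|z_0|^2+|z_1|^2+|z_2|^2,\qquad B=\{Q<0\}\subset\mathbb{CP}^2,\qquad S=\partial B .$$
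The group $\mathrm{SU}(1,2)$ of $Q$ acts on $\mathbb{CP}^2$ with finite kernel and induces all CR automorphisms of $S$. An element that fixes no point of $B$ is *hyperbolic* or *parabolic*.

A filling of $S$ is *concave* if it lies on the pseudoconcave side of its boundary, as $\mathbb{CP}^2\setminus B$ does. To get further examples, take a hyperbolic or parabolic element $\phi$ and blow up finitely many points of $\mathbb{CP}^2\setminus B$ in succession (possibly none). Each centre is required to lie off the boundary and to be fixed by the lift of $\phi$. The resulting fillings are the *standard blow-ups* of $\mathbb{CP}^2\setminus B$.

**Theorem 1 (Kloeckner).** *Let $F$ be a closed noncompact subgroup of $\mathrm{SU}(1,2)$. Every $F$-equivariant concave filling of $S$ is a standard blow-up of $\mathbb{CP}^2\setminus B$.*

### 1.2. Earlier work

The only earlier proof I know is that of [7]; I refer to its arXiv version. It first finds a hyperbolic or parabolic element of $F$, using Selberg's lemma and a theorem of Montgomery and Zippin. It computes the basins of this element case by case, and deduces that the filling, capped with a ball, contains a rational curve of self-intersection 1. It then uses Noether's lemma, the Hodge index theorem, the adjunction formula, Castelnuovo's criterion and the list of minimal rational surfaces.

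We construct the blow-down map directly instead. Its two affine coordinates are extended by the removable singularity theorems of Radó and Riemann. The one fact we need about surfaces is that a bimeromorphic morphism is a composite of blow-ups. No classification, intersection theory or cohomology appears in the argument, and the group theory reduces to one limit of matrices and one trace.

Two ideas are kept from [7]: capping the filling with a ball by means of Pinchuk's theorem, and enlarging a chart by means of the dynamics. Limits of rescaled matrices are the quasi-projective maps, used for $\mathrm{PU}(1,n)$ by Cano and Seade [4]. The use of Radó's theorem to show that the set inserted in a modification is thin goes back to Behnke and Stein [3].

### 1.3. Complex manifolds with boundary

As in [7], a complex surface with boundary is modelled near its boundary on one closed side of a real-analytic hypersurface of $\mathbb C^2$. Changes of charts and isomorphisms extend holomorphically across that hypersurface. CR isomorphisms are at least $C^1$.

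Compactness and connectedness of fillings are tacit in [7]. Theorem 1 needs both, since otherwise one could delete a fixed point or add a closed component.

An *open embedding* is a biholomorphism onto an open subset. A subgroup of $\mathrm{SU}(1,2)$ is *unbounded* if it is unbounded as a set of matrices. Closed noncompact subgroups are unbounded, and we use nothing else about $F$.

## 2. Dynamics of $\mathrm{SU}(1,2)$

We follow an arbitrary divergent sequence, so we do not need to know the types of the elements of $F$.

**Lemma 2.** *Let $F\subset\mathrm{SU}(1,2)$ be an unbounded subgroup. There are a sequence $g_n\in F$, a point $p\in S$ and a projective line $L$ meeting $\overline B$ such that $g_n\to p$ uniformly on compact subsets of $\mathbb{CP}^2\setminus L$.*

*Proof.* Choose $g_n\in F$ such that $\|g_n\|\to\infty$ and $g_n/\|g_n\|$ converges to a matrix $A\neq0$. For every $w\in\mathbb C^3$,
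$$Q(Aw)=\lim Q(w)/\|g_n\|^2=0 .$$
The image of $A$ therefore meets the plane $\{z_0=0\}$ only at the origin, so $A$ has rank one. Its image defines a point $p\in S$ and its kernel defines a line $L$. The convergence follows from $g_n/\|g_n\|\to A$.

If $L$ were disjoint from $\overline B$, the sets $g_n(\overline B)$ would shrink to $p$. But they all equal $\overline B$. ∎

## 3. Fillings of the sphere

Fix an unbounded subgroup $F$ and an $F$-equivariant concave filling $R$. The proof of Theorem 1 runs as follows.

Capping $R$ with the ball gives a closed surface $X$. Lemma 2 extends the inclusion of the ball in $X$ to an open embedding of all of $\mathbb{CP}^2$, except for a compact proper subset of a line. Radó's theorem then shows that the inverse of this embedding extends to a holomorphic map $X\to\mathbb{CP}^2$. This map is the required blow-down.

### 3.1. Extension of the ball

#### 3.1.1. Gluing

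**Theorem 3 (Pinchuk [8]; see also [6]).** *A $C^1$ CR diffeomorphism between real-analytic strictly pseudoconvex hypersurfaces of $\mathbb C^2$ extends biholomorphically to a neighbourhood of each point.*

View $B$ as the unit ball $\{|z|<1\}$ of the affine chart $\{z_0\neq0\}$, and apply Theorem 3 to $d:S\to\partial R$ in boundary charts. The local extensions are unique as germs. Because $R$ is concave, they send the exterior of $B$ to the side occupied by $R$. As $S$ is compact and $d$ is injective, they combine into an isomorphism from a shell $\{1\le|z|<r\}$ onto a neighbourhood of $\partial R$ in $R$.

Glue $U=\{|z|<r\}$ to $R$ along this shell. We obtain a compact connected complex surface $X=R\cup_d\overline B$ and an open embedding $\iota:U\to X$ with $R=X\setminus\iota(B)$.

The actions of $F$ on $R$ and on $\overline B$ agree along the sphere, so $F$ acts on $X$ by homeomorphisms. These are holomorphic off the real hypersurface $\iota(S)$, hence everywhere by Morera's theorem. By construction,
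$$g\circ\iota=\iota\circ g\quad\text{on }B,\qquad\text{for all } g\in F. \tag{1}$$

#### 3.1.2. Enlarging the chart

Take $g_n$, $p$ and $L$ from Lemma 2, and set $\Sigma=L\setminus U$. This is a compact subset of $L$. Since $L$ meets $\overline B\subset U$, we have $\Sigma\neq L$.

**Lemma 4.** *The map $\iota$ extends to an open embedding $j:\mathbb{CP}^2\setminus\Sigma\to X$.*

*Proof.* Exhaust $\mathbb{CP}^2\setminus L\simeq\mathbb C^2$ by open Euclidean balls $D_1\subset D_2\subset\cdots$, with $D_1$ meeting $B$. Since $U$ is a neighbourhood of $p$, we may pass to a subsequence of $(g_n)$ so that $g_n(D_n)\subset U$. Then
$$j_n=g_n^{-1}\circ\iota\circ g_n:D_n\to X$$
is an open embedding. By (1), it equals $\iota$ on $D_n\cap B$. The identity theorem gives $j_{n+1}=j_n$ on $D_n$, so the $j_n$ define an open embedding of $\mathbb{CP}^2\setminus L$.

This embedding agrees with $\iota$ on $B\setminus L$, hence on the connected set $U\setminus L$. The two maps together define a local biholomorphism $j$ on $U\cup(\mathbb{CP}^2\setminus L)=\mathbb{CP}^2\setminus\Sigma$.

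Suppose two distinct points had the same image under $j$. They would have disjoint neighbourhoods mapped biholomorphically onto the same open set. A general point of that set would then have two preimages outside $L$, which is impossible. So $j$ is injective. ∎

### 3.2. Extension of the inverse

So far the part of $X$ missed by $j$ could be large; it could even have interior points. The following classical theorem rules this out.

**Theorem 5 (Radó [9]; in several variables, [3] or [10, §15.1]).** *A continuous function on a complex manifold that is holomorphic outside its zero set is holomorphic.*

The next lemma is the main step. It involves no group action.

**Lemma 6.** *Let $\Sigma$ be a compact proper subset of a line $L\subset\mathbb{CP}^2$, and let $j$ be an open embedding of $\Omega=\mathbb{CP}^2\setminus\Sigma$ into a connected complex surface $X$. Then $j^{-1}$ extends to a holomorphic map $\pi:X\to\mathbb{CP}^2$, and $\pi^{-1}(\Omega)=j(\Omega)$.*

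*Proof.* Let $Z=X\setminus j(\Omega)$. We first observe:

$(\ast)$ *If $x_n\in\Omega$ and $j(x_n)$ converges to a point of $Z$, then every accumulation point of $(x_n)$ in $\mathbb{CP}^2$ lies in $\Sigma$.*

Indeed, an accumulation point $x\in\Omega$ would give $\lim j(x_n)=j(x)\notin Z$.

Choose a line $\ell\neq L$ through a point of $L\setminus\Sigma$. Then $\ell\subset\Omega$, so $j(\ell)$ is a compact complex curve in $X$. Its complement $Y=X\setminus j(\ell)$ is a connected open set containing $Z$.

Take affine coordinates $(u,v)$ on $\mathbb{CP}^2\setminus\ell$ in which $L$ has equation $v=0$. Then $\Sigma$ is a compact subset of the $u$-axis. The functions
$$\tilde u=u\circ j^{-1},\qquad \tilde v=v\circ j^{-1}$$
are holomorphic on $Y\setminus Z$. By $(\ast)$, as one approaches a point of $Z$, the function $\tilde v$ tends to $0$ and $\tilde u$ stays bounded.

Extend $\tilde v$ by $0$ on $Z$. It is now continuous on $Y$ and holomorphic outside its zero set, so it is holomorphic by Theorem 5. It is not identically zero, and $Y$ is connected. Hence $Z$ lies in the nowhere dense analytic subset $\{\tilde v=0\}$ of $Y$. Since $\tilde u$ is locally bounded, Riemann's removable singularity theorem extends it holomorphically to $Y$.

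The maps $(\tilde u,\tilde v)$ on $Y$ and $j^{-1}$ on $X\setminus Z$ agree on the overlap, and they define $\pi$. Finally, every point of $Z$ is a limit of points of $j(\Omega)$, so $(\ast)$ gives $\pi(Z)\subset\Sigma$. ∎

### 3.3. The exceptional curves

It remains to decompose $\pi$ and to check that the centres are fixed.

**Theorem 7 (Hopf [5]; see [1, §III.4]).** *Let $\pi:X\to X_0$ be a holomorphic map between smooth compact connected complex surfaces. If $\pi$ is an isomorphism over the complement of a proper analytic subset of $X_0$, then it is a composite of finitely many blow-ups of points.*

*Proof of Theorem 1.* Lemmas 4 and 6 give a holomorphic map $\pi:X\to\mathbb{CP}^2$ with $\pi\circ\iota=\mathrm{id}_U$. It is an isomorphism over $\mathbb{CP}^2\setminus\Sigma$, hence over both $\mathbb{CP}^2\setminus L$ and $U$. By Theorem 7 it factors as
$$X=X_m\to X_{m-1}\to\dots\to X_0=\mathbb{CP}^2,$$
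where $X_{i+1}\to X_i$ is the blow-up of a point $c_i$. No $c_i$ lies over $U$, and $R=\pi^{-1}(\mathbb{CP}^2\setminus B)$. If $m=0$ we are done, so assume $m\geq1$.

For $g\in F$, the identity $\pi\circ g=g\circ\pi$ holds on $\iota(B)$ by (1), and therefore on all of $X$. Thus $F$ permutes the finitely many irreducible curves contracted by $\pi$. Let $G\subset F$ be the subgroup preserving each of them. It has finite index, so it is unbounded.

We show by induction that $G$ acts on $X_i$ so that the map $\pi_i:X\to X_i$ is equivariant, and that it fixes $c_i$ when $i<m$. The action on $X_0$ is given. Suppose the action on $X_i$ is constructed, with $i<m$. The point $c_i$ is the image under $\pi_i$ of one of the contracted curves, so $G$ fixes it. The action therefore lifts to $X_{i+1}$. The map $\pi_{i+1}$ is equivariant outside $\pi_i^{-1}(c_i)$, hence everywhere by continuity.

In particular, $G$ fixes the point $c_0\notin\overline B$. By Lemma 8 in the appendix, $G$ contains a hyperbolic or parabolic element $\phi$. The successive lifts of $\phi$ fix all the centres, so $R$ is a standard blow-up. ∎

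## 4. A singular example

Lemma 6 fails when $\Sigma=L$. For the natural embedding $\mathbb C^2\subset\mathbb{CP}^1\times\mathbb{CP}^1$, the inverse $(s,t)\mapsto[1:s:t]$ has a point of indeterminacy at $(\infty,\infty)$.

This is what happens in the first singular example of [7]. The domain $\{\operatorname{Im}(s+t)>|s-t|^2\}\subset\mathbb{CP}^1\times\mathbb{CP}^1$ is a copy of the ball, invariant under $(s,t)\mapsto(s+1,t+1)$, and its boundary is singular at $(\infty,\infty)$. In our proof, regularity of the boundary is what extends the chart across a point of $L$ and ensures $\Sigma\ne L$.

## Appendix: subgroups fixing an exterior point

We needed a non-elliptic element only in a group that already has a fixed point outside $\overline B$. This reduces to a classical commutator computation for the disc (compare [2, §4.3]).

**Lemma 8.** *An unbounded subgroup $G\subset\mathrm{SU}(1,2)$ that fixes a point of $\mathbb{CP}^2\setminus\overline B$ contains a hyperbolic or parabolic element.*

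*Proof.* Stabilisers of points of $B$ are compact, so it suffices to find an element with unbounded powers.

After conjugation, the fixed point is $[0:0:1]$. The elements of $G$ then have the block form $\operatorname{diag}(\lambda h,\lambda^{-2})$, with $|\lambda|=1$ and $h\in\mathrm{SU}(1,1)$. The matrices $h$ that occur form an unbounded subgroup $H$ of $\mathrm{SU}(1,1)$. We must find one with unbounded powers.

Take $a\in H\setminus\{\pm I\}$. If its powers are unbounded, we are done. Otherwise $a$ is a rotation of the disc, and after conjugating in $\mathrm{SU}(1,1)$ we have $a=\operatorname{diag}(e^{i\theta},e^{-i\theta})$ with $\sin\theta\neq0$. Being unbounded, $H$ contains a non-diagonal element
$$b=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix},\qquad |\alpha|^2-|\beta|^2=1,\quad\beta\neq0 .$$
Then
$$\operatorname{tr}(aba^{-1}b^{-1})=2|\alpha|^2-2|\beta|^2\cos2\theta=2+4|\beta|^2\sin^2\theta>2 .$$
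This commutator has a real eigenvalue greater than 1, so its powers are unbounded. ∎
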